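\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mass}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}.}

\begin{document}

\title[Lambert series over sequences no denser than the primes]
{Linear independence results for Lambert series over sequences no denser than the primes}
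\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duverney, Suzuki and Tachiya proved a linear independence theorem for series attached to pairwise coprime odd integers $n_\ell$ with $\sum1/n_\ell<\infty$. We remove both the coprimality and the convergence. It is enough that $\sum_{n_\ell\le x}1/n_\ell=O(\log\log x)$, which follows from either of them. In particular,
\[
1,\qquad \sum_{p\text{ prime}}\frac1{F_p},\qquad \sum_{p\text{ prime}}\frac1{L_p}
\]
are linearly independent over $\Q(\sqrt5)$, where $F_n$ and $L_n$ denote the Fibonacci and Lucas numbers.
\end{abstract}
\maketitle

\section{Introduction and results}\label{sec:1}

In all that follows, $\{n_\ell\}_{\ell\ge1}$ is an infinite increasing sequence of positive integers subject to the single condition
\begin{equation}\tag{$H$}\label{H}
\sum_{n_\ell\le x}\frac1{n_\ell}=O(\log\log x)\qquad(x\to\infty).
\end{equation}

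\begin{example}
Duverney, Suzuki and Tachiya \cite{DST} assume both that $(H_1)$ the $n_\ell$ are pairwise coprime and that $(H_2)$ $\sum1/n_\ell$ converges. Each of these alone implies \eqref{H}. Indeed, under $(H_1)$ the terms $n_\ell>1$ have distinct least prime factors, so the sum in \eqref{H} is at most $1+\sum_{p\le x}1/p$.
\end{example}

\begin{example}
Every sequence with $n_\ell\gg\ell\log\ell$ satisfies \eqref{H}. This includes the primes, for which $(H_2)$ fails, and the shifted primes $p+2$, for which $(H_1)$ and $(H_2)$ both fail.
\end{example}

Under $(H_1)$ and $(H_2)$, Erd\H{o}s \cite{Erd} proved that $\sum1/(t^{n_\ell}-1)$ is irrational for every integer $t\ge2$, and he asserted without proof that $(H_1)$ is superfluous. For his question about arbitrary sequences, see \cite{KT}. The irrationality of $\sum_p1/(2^p-1)$ was obtained conditionally by Pratt \cite{Pra} and unconditionally by Tao and Ter\"av\"ainen \cite{TT}, whose method also covers other integer bases.

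For odd $n_\ell$, the functions studied in \cite{DST} can be written as
\[
f_j(z)=\sum_{\ell=1}^\infty\ \sum_{\substack{n\ge1,\ n_\ell\mid n\\ n\equiv j+n_\ell-1\ (\mathrm{mod}\ 4)}}z^n
\qquad(j=1,2,3,4).
\]
We fix an algebraic integer $\alpha$ with $|\alpha|>1$ such that every conjugate of $\alpha$ different from $\alpha$ and $\overline\alpha$ has modulus less than $1$. The main theorem of \cite{DST} is the next statement under both $(H_1)$ and $(H_2)$.

\begin{thm}\label{thm:1}
If the $n_\ell$ are odd and satisfy \eqref{H}, then
\[
1,\quad f_1(\alpha^{-1}),\quad f_2(\alpha^{-1}),\quad f_3(\alpha^{-1}),\quad f_4(\alpha^{-1})
\]
are linearly independent over $\Q(\alpha)$.
\end{thm}

We shall prove a more general result, which allows any modulus, terms of either parity, and arbitrary coefficients from a finite set. Fix $m\ge1$ and put $\cU=(\Z/m\Z)^\times$. For $n\ge1$, define $\upsilon(n)\in\cU$ by
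\[
\upsilon(n)\equiv n/p^{v_p(n)}\pmod{p^{v_p(m)}}\qquad\text{for every prime }p\mid m,
\]
where $v_p$ is the $p$-adic valuation.

\begin{thm}\label{thm:2}
Assume \eqref{H}. Let $c_b(d)$ $(b\in\cU,\ d\ge1)$ belong to a finite subset of $\Q(\alpha)$ and vanish unless $d$ is one of the $n_\ell$. Put $a_b(n)=\sum_{d\mid n}c_b(d)$. If
\begin{equation}\label{sum}
\sum_{n=1}^\infty\frac{a_{\upsilon(n)}(n)}{\alpha^n}\in\Q(\alpha),
\end{equation}
then only finitely many $c_b(d)$ are nonzero.
\end{thm}

\begin{cor}\label{cor:1}
Suppose that the $n_\ell$ are coprime to $m$ and satisfy \eqref{H}. Let $e_1,e_2,\dots$ be functions on $\Z$ of period $m$, none identically zero, with values in a fixed finite subset of $\Q(\alpha)$. Then
\[
\sum_{\ell=1}^\infty\sum_{k=1}^\infty\frac{e_\ell(k)}{\alpha^{kn_\ell}}\notin\Q(\alpha).
\]
\end{cor}

To see this, note that the class of $n$ modulo $m$ is determined by $\upsilon(n)$ and $(n,m)$. By M\"obius inversion over the divisors of $m$, we can therefore write
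\[
e_\ell(n/n_\ell)=\sum_{g\mid(n,m)}c_{\upsilon(n)}(gn_\ell)\qquad(n_\ell\mid n).
\]
The integers $gn_\ell$ with $g\mid m$ are distinct and satisfy \eqref{H}, so Theorem~\ref{thm:2} applies.

Every nontrivial linear combination of the $f_j(\alpha^{-1})$ is a series as in Corollary~\ref{cor:1} with $m=4$. This proves Theorem~\ref{thm:1}. The case $m=1$ gives the following.

\begin{cor}
Assume \eqref{H}. If $t$ is an integer with $|t|>1$ and $\{e_\ell\}$ is a bounded sequence of nonzero integers, then $\sum_\ell e_\ell/(t^{n_\ell}-1)$ is irrational.
\end{cor}

Now take $\alpha=(1+\sqrt5)/2$. For odd $n$ and $z=\alpha^{-n}$, the Fibonacci and Lucas numbers satisfy
\begin{equation}\label{FL}
\frac1{\sqrt5F_{kn}}=\frac{z^k}{1-(-1)^kz^{2k}},\qquad
\frac1{L_{kn}}=\frac{z^k}{1+(-1)^kz^{2k}}.
\end{equation}
A nontrivial finite sum $\sum_k\bigl(A_kz^k/(1-z^{2k})+B_kz^k/(1+z^{2k})\bigr)$ has periodic Taylor coefficients, and they are not all zero. Indeed, if $k$ is least with $(A_k,B_k)\ne(0,0)$ and $p\equiv3\pmod4$ is a large prime, then the coefficients of $z^k$ and $z^{kp}$ are $A_k+B_k$ and $A_k-B_k$. Since finitely many $n_\ell$ may be discarded, Corollary~\ref{cor:1} yields the next result.

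\begin{cor}
If the $n_\ell$ are odd and satisfy \eqref{H}, then $1$, $\sum_\ell1/F_{n_\ell}$ and $\sum_\ell1/L_{n_\ell}$ are linearly independent over $\Q(\sqrt5)$. The same is true of the infinite family
\[
1,\qquad\sum_{p\ \mathrm{prime}}\frac1{F_{kp}},\qquad\sum_{p\ \mathrm{prime}}\frac1{L_{kp}}\qquad(k=1,2,\dots).
\]
\end{cor}

Even the irrationality of $\sum_p1/F_p$ and of $\sum_p1/L_p$ was left open in \cite{DST}.

\begin{remark}
In Theorem~\ref{thm:2} and Corollary~\ref{cor:1}, condition \eqref{H} cannot be weakened to density zero. Let $\chi$ be the nontrivial character modulo $4$, and let $n_\ell$ run through the squarefree products of primes $\equiv3\pmod4$, including $1$. This sequence has density zero, and $\sum_{n_\ell\le x}1/n_\ell=O(\sqrt{\log x})$. For odd $n$, the sums $\sum_{n_\ell\mid n}\chi(n/n_\ell)$ and $\sum_{n_\ell\mid n}\chi(n_\ell)$ both equal $1$ if $n$ has no prime factor $\equiv3\pmod4$, and both vanish otherwise. Hence, by \eqref{FL},
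\[
\sum_{\ell=1}^\infty\frac1{F_{n_\ell}}=\sqrt5\sum_{\ell=1}^\infty\frac{\chi(n_\ell)}{L_{n_\ell}}.
\]
We do not know where between $\log\log x$ and $\sqrt{\log x}$ the true threshold lies. The condition on $\alpha$ is that of \cite{DST}, and we have not been able to relax it.
\end{remark}

Section~\ref{sec:2} collects combinatorial and sieve lemmas. In Section~\ref{sec:3} we deduce from \eqref{sum} that $a_b(wq)=a_b(w)$ whenever the prime factors of $q$ are large in terms of $w$. Theorem~\ref{thm:2} is derived from this in Section~\ref{sec:4}.

Prescribing the divisors of consecutive integers by congruences is the method of \cite{Erd,DST}. From \cite{TT} we take the idea of combining dilated tails of the series so that their first $K$ terms cancel. That construction uses $2^K$ tails, which is too many when $|\alpha|$ is small. We replace it by one with $e^{o(K)}$ tails, and we need no estimates for correlations of multiplicative functions.

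\section{Some lemmas on lines and sifted integers}\label{sec:2}

From now on we assume the hypotheses of Theorem~\ref{thm:2}, including \eqref{sum}. Let $\cO$ be the ring of integers of $\Q(\alpha)$. After multiplying by a positive integer, we may suppose that the $c_b(d)$ and the sum \eqref{sum} lie in $\cO$. Implied constants may depend on these data. Put $a(n)=a_{\upsilon(n)}(n)$ for $n\ge1$ and $a(n)=0$ for $n\le0$.

A positive integer is \emph{$Y$-smooth} if all its prime factors are at most $Y$, and \emph{$Y$-rough} if they all exceed $Y$. We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of distinct prime factors of $n$. For an arithmetic function $\gamma\ge0$, put
\[
\gamma^*(n)=\sum_{v\mid n}\gamma(v),\qquad\mass\gamma=\sum_{v\ge1}\frac{\gamma(v)}v,
\]
so that $\gamma^*(n)\le n\mass\gamma$.

Embed $\Q(\alpha)$ in the product of its archimedean completions, the first coordinate being the given embedding. Let $|\cdot|$ be the maximum of the moduli of the coordinates. Then $\cO$ is a lattice, and $|\Delta|\ge1$ for nonzero $\Delta\in\cO$. Put
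\[
\|\zeta\|=\min\{1/2,\operatorname{dist}(\zeta,\cO)\}.
\]
This function is subadditive, is at most $|\zeta|^s$ for $0<s\le1$, and equals $|\zeta|$ if $|\zeta|\le1/2$. We also write
\[
A(n)=\max_b|a_b(n)|,\qquad c(d)=\max_b|c_b(d)|,
\]
so that $A(n)\le c^*(n)\ll\tau(n)$.

Separating the first coordinate from the others, define
\[
\kappa_h=(\alpha^{-h},0)\quad(h\ge1),\qquad\kappa_h=(0,-\alpha^{-h})\quad(h\le0).
\]
Consider the modulus of the first coordinate of $\alpha^{-1}$ and the moduli of the other coordinates of $\alpha$. Let $\rho_0$ be the least and $\rho<1$ the greatest of these numbers. Then $|\kappa_h|\le\rho^{|h|}$. Put $\sigma=\log\rho/(2\log\rho_0)\in(0,1/2]$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $n\ge1$ we have $\|\sum_{h\in\Z}\kappa_ha(n+h)\|\ll\rho^n$.
\item For every nonzero $\Delta\in\cO$ there is an integer $H$ with
\[
|H|\ll\log(2|\Delta|),\qquad\|\kappa_H\Delta\|\ge\rho_0/2,\qquad|\kappa_H|\le|\Delta|^{-2\sigma}.
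\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Sigma\in\cO$ be the sum \eqref{sum}. The element $\alpha^n\Sigma-\sum_{k\le n}a(k)\alpha^{n-k}$ of $\cO$ equals $\sum_h\kappa_ha(n+h)+(0,\alpha^n\Sigma)$.

(ii) Take $H\ge1$ if $|\Delta|$ is attained in the first coordinate, and $H\le0$ otherwise. Choose $|H|$ least with $|\kappa_H\Delta|\le1/2$. Starting from $|\Delta|\ge1$, each step multiplies $|\kappa_H\Delta|$ by a factor in $[\rho_0,\rho]$. This gives the first two assertions. It also gives $\rho_0^{|H|}|\Delta|\le1$, which implies the third.
\end{proof}

\subsection{Lines that meet in pairs}
Signed configurations whose projections cancel are called switching components in discrete tomography; see \cite{MPS,AL} for small ones. We need one in which the slopes are distinct and no three lines meet above an integer. Our building block is the alternating sum over permutations in Vandermonde's identity.

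\begin{lemma}\label{lem:lines}
Let $K$ be large and let $S\subset[-K,K]$ be a nonempty set of integers. There are signs $\epsilon_j$ and functions $\lambda_j(h)=r_jh+s_j$ $(1\le j\le J)$ with integer coefficients such that:
\begin{enumerate}
\item $J=e^{o(K)}$ as $K\to\infty$, uniformly in $S$;
\item the $r_j$ are distinct, $1\le r_j\le e^{K^2}$ and $|s_j|\le e^{K^2}$;
\item if $h\in\Z\setminus S$, then the $\lambda_j(h)$ are distinct;
\item if $h\in S$, then for each $j$ there is exactly one $j'\ne j$ with $\lambda_{j'}(h)=\lambda_j(h)$, and $\epsilon_{j'}=-\epsilon_j$.
\end{enumerate}
\end{lemma}

We call $j'$ the \emph{partner} of $j$ at $h$.

\begin{proof}
Fix $k\ge3$. For integers $x_0,\dots,x_k\in[-2K,2K]$ and each permutation $\pi$ of $\{1,\dots,k\}$, consider the function
\[
\lambda_\pi(h)=\sum_{i=1}^k\pi(i)x_i(h-x_0-x_i),
\]
with the sign $\operatorname{sgn}\pi$. For $\pi\ne\pi'$ put $d_i=\pi(i)-\pi'(i)$. Then
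\[
\lambda_\pi(h)-\lambda_{\pi'}(h)=(h-x_0)\Phi_1-\Phi_2,\qquad\Phi_1=\sum d_ix_i,\quad\Phi_2=\sum d_ix_i^2.
\]
If only $d_i$ and $d_{i'}$ are nonzero, then $\pi'=\pi\circ(i\ i')$, and the difference equals $(h-x_0-x_i-x_{i'})\Phi_1$. Call $(x_0,\dots,x_k)$ \emph{good} if the sums $x_i+x_{i'}$ $(1\le i<i'\le k)$ are distinct, every $\Phi_1$ is nonzero, and $\Phi_1\nmid\Phi_2$ whenever at least three $d_i$ are nonzero. For a good tuple, the $k!$ functions have distinct slopes and satisfy (iii) and (iv) for the \emph{block} $\{x_0+x_i+x_{i'}:1\le i<i'\le k\}$.

Only $o(K^{k+1})$ tuples are not good. This is clear for the first two conditions. For the third, $\Phi_2$ is a form of rank at least $3$, hence irreducible. If, say, $d_1\ne0$, then $d_1^2\Phi_2$ is congruent modulo $\Phi_1$ to a nonzero integral form $\Phi_3(x_2,\dots,x_k)$. This form vanishes for $O_k(K^k)$ tuples. When it does not vanish, the condition $\Phi_1\mid\Phi_3$ leaves $K^{o(1)}$ values of $x_1$.

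Let $S'\subset S$ have at least $K/k$ elements. By $k$ applications of the Cauchy--Schwarz inequality, there are $\gg_kK^{k+1}$ tuples such that $x_0+\sum_{i\in E}x_i\in S'$ for all $E\subset\{1,\dots,k\}$. Thus $S'$ contains the block of a good tuple. Removing blocks one at a time, we partition $S$ into at most $(2K+1)/\binom k2$ blocks and fewer than $K/k$ singletons. To a singleton $\{h_0\}$ we attach the functions $0$ and $h-h_0$, with opposite signs. For large $K$, all coefficients so far are at most $K^3$ in modulus.

Number the parts $i=0,1,\dots$. Form all sums $\sum_iK^{8i}\lambda^{(i)}$, where $\lambda^{(i)}$ is a function attached to the $i$th part, and give each sum the product of the signs. By looking at the last part in which two choices differ, we see that their sums have different slopes and can agree only when $|h|\le6K^3$. At such an integer $h$, two functions attached to the same part differ by an integer of modulus less than $K^8/2$. So the sums agree only if they agree term by term. Since the parts are disjoint, (iii) and (iv) follow.

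Adding a common multiple of $h$ gives (ii). Finally $\log J\ll K(\log k)/k$ with an absolute constant, and $k$ is arbitrary.
\end{proof}

\subsection{Patterns of divisors}
To a family $\xi=(\xi_p)_p$ with $\xi_p\in\Z_p$ we attach the numbers
\[
w_h=\prod_pp^{v_p(\xi_p+h)}\qquad(h\in\Z).
\]
When they are finite, we define $b_h\in\cU$ by $b_h\equiv(\xi_p+h)/p^{v_p(\xi_p+h)}\pmod{p^{v_p(m)}}$ for $p\mid m$.

\begin{lemma}\label{lem:pattern}
Given $w\ge1$, $H\in\Z$ and $b\in\cU$, there is a family $\xi$ with $w_H=w$, $b_H=b$ and
\[
w_h\ll(w,h-H)^8(1+|h|)^6\qquad(h\in\Z).
\]
\end{lemma}

\begin{proof}
For $p\nmid6mw$ choose $\xi_p\in\{1/2,1/3\}$ so that $\xi_p+H$ is a unit. These primes contribute to $w_h$ a divisor of $(2h+1)(3h+1)$. For $p\mid6mw$ choose the $\xi_p$ independently and uniformly among the values compatible with $w_H=w$ and $b_H=b$. Let $w_h'$ be their contribution to $w_h$, and put $g_h=(w,h-H)$.

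Only primes dividing $6mg_h$ can divide $w_h'$. For these,
\[
\Pb\bigl(v_p(\xi_p+h)\ge v_p(g_h)+i\bigr)\le2p^{v_p(m)-i}\qquad(i\ge1).
\]
Hence $\E\sqrt{w_h'}\ll\sqrt{g_h}\,6^{\omega(g_h)}\le g_h^4$. So for some choice we have
\[
\sum_h\sqrt{w_h'}\,g_h^{-4}(1+|h|)^{-2}\ll1.\qedhere
\]
\end{proof}

\subsection{Sifted integers}
We use the fundamental lemma of the sieve in the following form.

\begin{lemma}\label{lem:FL}
There is an absolute constant $C_0\ge20$ with the following property. Let $D\ge1$ and $Z\ge2$. For each prime $p\in(2D,Z]$ remove $D_p\le D$ residue classes modulo $p$. Then the number of integers left in an interval of length $T\ge Z^{C_0D}$ is
\[
\bigl(1+\vartheta T^{-1/(20\log Z)}\bigr)\,T\prod_p(1-D_p/p),\qquad|\vartheta|\le1.
\]
\end{lemma}

This follows from \cite[Theorem~6.9]{FI}. Here the sieve has dimension $2D$, and the constant in the dimension condition is $e^{O(D)}$. At the level $Z^s=T^{1/3}$, that theorem gives a relative error $e^{O(D)-s}$ and a remainder $O(T^{2/3})$. The product is at least $Z^{-O(D)}$, so the remainder is acceptable.

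Let $L$ be a large parameter. We put
\begin{gather*}
X=\exp(L^{1/100}),\qquad y=\exp(L^{1/20}),\qquad X^+=\exp\exp L,\\
t=L^{1/4},\qquad I=\lfloor L/(4t)\rfloor-1,\qquad z_i=\exp\exp(3it).
\end{gather*}
A \emph{random scale} is a pair $(\iota,x)$, where $\iota$ is uniform in $\{1,\dots,I\}$ and $\log\log x$ is uniform in $[(3\iota+1)t,(3\iota+2)t]$. Thus $x$ determines $\iota$, and $\log\log x$ has density $O(1/L)$.

We write $G(Z,Z')$ for the random integer $\prod_{Z<p\le Z'}p^{g_p}$, where the $g_p$ are independent and $\Pb(g_p\ge i)=p^{-i}$. Note that $\E\log G(Z,Z')\ll\log Z'$.

\begin{lemma}\label{lem:sample}
Let $M$ be $y$-smooth with $\log M\le e^{t/10}$, and let $\cR$ be a union of classes modulo $M$ of density at least $e^{-t/10}$. Let $\beta_0$ be an integer with $|\beta_0|<y/2$, and for each $i$ let $\cP_i$ be a set of primes in $(y,z_i]$. Choose a random scale. Then choose $n$ uniformly among the elements of $\cR\cap(x,2x]$ for which $n+\beta_0$ has no prime factor in $\cP_\iota$.
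\begin{enumerate}
\item Conditionally on $x$, we have $\E\,\tau(n+\beta)^2\ll e^{5L}$ for $|\beta|\le x/2$.
\item Let $|\beta|<y/2$, $\beta\ne\beta_0$ and $\omega(d)\le L^2$. Let $\pi_\beta(d)$ be the proportion of $\cR$ on which $d\mid n+\beta$, and let $\pi_\beta(d;x)$ be the probability of $d\mid n+\beta$ given $x$. Then, conditionally on $\iota$,
\[
\E\,\bigl|\pi_\beta(d;x)-\pi_\beta(d)1_{d\le x}\bigr|\ll L^{-10}\bigl(\pi_\beta(d)+1/d\bigr).
\]
For $\beta=\beta_0$ the same bound holds for the positive part of the difference.
\item Let $D\le P\le L$, and let $\mathcal B\ni\beta_0$ be a set of at most $D$ integers in $(-y/2,y/2)$. For $\beta\in\mathcal B$, take the part of $n+\beta$ composed of primes in $(y,x^{1/P}]$. Given $x$, the joint law of these parts is within $O(D/P)$, in total variation, of the law of independent copies $G_\beta$ of $G(y,x^{1/P})$, with the primes of $\cP_\iota$ deleted from $G_{\beta_0}$.
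\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=z_\iota$ and $\Pi=\prod_{p\in\cP_\iota}(1-1/p)\gg1/\log z$. Let $\varrho$ be the density of $\cR$. Since $\log x\ge e^t\log z$, Lemma~\ref{lem:FL} shows that $n$ is chosen among $(1+O(e^{-L/20}))\varrho\Pi x$ integers. Now (i) follows from $\sum_{k\le3x}\tau(k)^2\ll x\log^3x$.

(ii) The conditions $n\in\cR$ and $d\mid n+\beta$ define a union of classes modulo $Md$. Each class gives an interval of length $T=x/(Md)$ to be sifted. If $\beta=\beta_0$, we may assume that $d$ has no prime factor in $\cP_\iota$. Then in all cases a prime $p\in\cP_\iota$ dividing $d$ removes nothing, and omitting these primes changes $\Pi$ by a factor $1+O(L^2/y)$.

If $T\ge z^L$, Lemma~\ref{lem:FL} gives $\pi_\beta(d;x)=(1+O(L^{-10}))\pi_\beta(d)$. If $2^{C_0}\le T<z^L$, we sift only by the primes up to $T^{1/C_0}$ and obtain
\[
\pi_\beta(d;x)\ll\pi_\beta(d)\Bigl(1+\frac{\log z}{\log T}\Bigr).
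\]
Given $\iota$, the variable $\log x$ has density at most $e^{-t}/\log z$. So this range contributes $O(Le^{-t}\pi_\beta(d))$ to the expectation.

If $T<2^{C_0}$ and $d\le3x$, then both $\pi_\beta(d;x)$ and $\pi_\beta(d)$ are trivially $O(e^{t/10}(\log z)/d)$. Here $\log x$ lies in an interval of length $O(e^{t/10})$, so this range contributes $O(e^{-t/2}/d)$. For $d>3x$ the difference vanishes.

(iii) We may assume $P\ge3C_0D$. Consider a possible value $(k_\beta)$ of $(G_\beta)$ whose product $k$ is squarefree and at most $x^{1/4}$. The other values have total probability $O(D^2/y+D/P)$, by Markov's inequality. Fix $n$ modulo $Mk^2$, and sift all the $n+\beta$ by the primes in $(y,x^{1/P}]$ not dividing $k$. By Lemma~\ref{lem:FL}, the value $(k_\beta)$ is taken with probability at least
\[
\frac{1-O(1/P)}{k\Pi}\prod_{y<p\le x^{1/P}}\Bigl(1-\frac{|\mathcal B|}p\Bigr).
\]
Its probability for $(G_\beta)$ is $(k\Pi)^{-1}\prod_{y<p\le x^{1/P}}(1-1/p)^{|\mathcal B|}$. The ratio is at least $1-O(1/P)$, which proves (iii).
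\end{proof}

The last lemma of this section provides the dilation factors.

\begin{lemma}\label{lem:slopes}
Let $2J\le P\le L^{1/100}$, and let $r_1,\dots,r_J$ be distinct integers in $[1,P]$. Let $Q<\exp(L^{1/40})$ be divisible by every prime $p\le P$, and let $\eta$ be an integer with $(1+\eta r_j,Q)=1$ for all $j$. Let $\gamma\ge0$ satisfy $\gamma(1)=0$. Then there are coprime positive integers $u,W$ with $W\equiv\eta u\pmod Q$ such that the numbers $u_j=u+Wr_j$ are pairwise coprime, $\exp(L^{1/40})$-rough, at most $\exp(L^{1/25})$, and satisfy
\[
\sum_j\gamma^*(u_j)\ll J^2\mass\gamma/\log L.
\]
\end{lemma}

\begin{proof}
Put $s=C_0J+3$. There are $\gg(\log L)/J$ disjoint intervals $(Y,Y^{3s}]$ with $L^{1/40}\le\log Y\le L^{1/35}$. Choose one on which $\sum\gamma(v)/v\ll J\mass\gamma/\log L$. By Mertens' theorem, the sum of $\gamma^*(v)/v$ over the $Y$-rough $v\le Y^{3s}$ is $O(sJ\mass\gamma/\log L)$. Hence some power $U$ of $6$ in $[Y^s,Y^{2s}]$ satisfies
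\begin{equation}\label{U}
\frac{\log Y}U\sum_{\substack{U/2<v<3U\\ v\ Y\text{-rough}}}\gamma^*(v)\ll\frac{J\mass\gamma}{\log L}.
\end{equation}

Consider the pairs $(u,W)$ with $U<u_1\le2U$, $1\le W\le U/(2P)$ and $W\equiv\eta u\pmod Q$ for which all $u_j$ are $Y$-rough. Then $u$ and all $u_j$ lie in $(U/2,3U)$, and $3U\le\exp(L^{1/25})$.

Fix $j$ and a $Y$-rough value of $u_j$. The congruence determines $W$ modulo $Q$ and makes every $u_i$ coprime to $Q$. Each other prime $p\le Y$ excludes exactly $J-1$ classes of $W$. By Lemma~\ref{lem:FL}, the number of $W\le U/(2P)$ that remain has the order of magnitude
\[
E=\frac U{PQ}\prod_{p\le Y,\ p\nmid Q}\Bigl(1-\frac{J-1}p\Bigr).
\]
Thus there are $\gg EU/\log Y$ pairs, and each value of $u_j$ occurs in $O(E)$ of them. By \eqref{U}, the required bound holds on average, and hence for some pair.

The number $(u,W)$ is $Y$-rough, so it is coprime to $Q$. Dividing $u$ and $W$ by it preserves the congruence, the roughness and the upper bounds. A common prime factor of two of the $u_j$ exceeds $P$, so it would divide $W$ and $u$. This is now impossible.
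\end{proof}

\section{Some properties of the coefficients $a_b(n)$}\label{sec:3}

We measure the size of the coefficients by the nondecreasing function
\[
\Theta(Z)=\inf\bigl\{\mass\gamma:\gamma\ge0,\ A(n)^\sigma\le\gamma^*(n)\text{ for all }n\le Z\bigr\}.
\]
Since $A(n)^\sigma\le A(n)\le c^*(n)$, condition \eqref{H} gives $\Theta(Z)\ll\log\log Z$. For $y$-smooth $v$ put
\[
\nu(v)=\frac1L\sum_{\substack{k\ y\text{-rough}\\ vk\le X^+}}\frac{c(vk)}k,
\]
and put $\nu(v)=0$ for other $v$. By \eqref{H} again, $\mass\nu\ll1$ uniformly in $L$.

\subsection{Comparison of $a_b(wq)$ with $a_b(w)$}
Let $k$ be a random integer defined together with a random scale. We call $k$ \emph{localized} if the following hold:
\begin{itemize}
\item $k$ is $z_\iota$-rough and $k\le z_{\iota+1}$;
\item $\Pb(\omega(k)>L^2)\ll1/L$;
\item conditionally on $\iota$, we have $\Pb(d\text{ divides }k)\ll1/d$ whenever $\omega(d)\le L^2$.
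\end{itemize}

\begin{prop}\label{prop}
Let $K$ be large, $H\in\Z$ and $R\ge\max\{K^3,|H|\}$. Suppose that
\[
P:=(e^{K^2}R)^3\le L^{1/100}.
\]
Take $J$ and $\epsilon_j$ from Lemma~\ref{lem:lines} for $S=\{h:|h|\le K,\ h\ne H\}$, normalized so that $\epsilon_1=1$. Let $b\in\cU$, let $w$ be $P$-smooth, let $q$ be $P$-rough, and suppose that $wq\le X$. Put $w_*=\min\{w,1+|H|\}^8$ and
\[
\delta=w_*J^2(\log P)\Bigl(\rho^{K/2}+\frac1{\log L}\Bigr)+\bigl(1+\Theta(X^+)\bigr)\rho^{\sigma R/3}.
\]
Then
\begin{equation}\label{P1}
\|\kappa_H(a_b(wq)-a_b(w))\|\ll\delta+|\kappa_H|J\nu^*(wq)\log P.
\end{equation}
Moreover, there are random $y$-rough integers $k_j,k_j'$ $(1\le j\le J)$, with $k_1$ and $k_1'$ localized, for which
\[
\Delta_1=a_b(wqk_1)-a_b(wk_1'),\qquad\Delta_j=a_b(wk_j)-a_b(wk_j')\quad(j\ge2)
\]
satisfy
\begin{gather}
\E\Bigl\|\kappa_H\sum_j\epsilon_j\Delta_j\Bigr\|\ll\delta,\label{P2}\\
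\E\|\kappa_H\Delta_1\|\ll\delta+|\kappa_H|J\nu^*(w)\log P,\label{P3}\\
|\E\Delta_j|\ll wL^{-9},\qquad\E\bigl(\tau(wk_j)^2+\tau(wk_j')^2\bigr)\ll e^{5L}\qquad(j\ge2).\label{P4}
\end{gather}
\end{prop}

\begin{proof}
Put $B=e^{K^2}$ and $D=J(2R+1)$, so that $D/P\le\rho^K$. The proof has five steps.

\step{First step: the congruences}
Put $\eta_0=\lceil6BR\rceil$ and
\[
\Lambda_{j,h}=h-H+\eta_0(\lambda_j(h)-\lambda_1(H)).
\]
If $\Lambda_{j,h}=0$, then solving for $h$ gives $|h|\le4BR$, while $\eta_0\mid h-H$. So $h=H$, and then $j=1$ because $H\notin S$. Also $|\Lambda_{j,h}|<P$ for $|h|\le R$, and $|\Lambda_{j,h}|\le P|h|$ for $|h|>R$.

Let $f=\lceil2\log X\rceil$ and $Q=q\prod_{p\le P}p^f$, so that $\log Q\ll L^{1/50}$. Choose $\eta$ with $\eta\equiv0\pmod{Q/q}$ and $\eta\equiv\eta_0\pmod q$. Since $1+\eta_0r_j<P$, Lemma~\ref{lem:slopes} applies. We use it with
\[
\gamma(v')=\sum_{v\ P\text{-smooth}}\frac{\nu(vv')}v\qquad(v'>1,\ v'\ P\text{-rough})
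\]
and $\gamma=0$ elsewhere, so that $\mass\gamma\ll1$. With the resulting $u,W,u_j$, put
\[
\beta_{j,h}=uh+W\lambda_j(h)=Ws_j+u_jh,\qquad N_{j,h}=\frac{n+\beta_{j,h}}{u_j}=N_{j,0}+h.
\]
For $|h|\le L^2$ we have $|\beta_{j,h}|<y/2$. Since $W>2L^2$ and $(u,W)=1$, two of these numbers coincide only if they belong to partners at the same $h$. Moreover $(u,Q)=1$ and
\begin{equation}\label{Lambda}
\beta_{j,h}-\beta_{1,H}\equiv u\Lambda_{j,h}\pmod q.
\end{equation}

Take $\xi$ from Lemma~\ref{lem:pattern}, and replace each $w_h$ by its $P$-smooth part. Then $w_H=w$, $b_H=b$ and
\begin{equation}\label{wh}
w_h\ll w_*(1+|h|)^{14}\qquad(h\ne H).
\end{equation}
As $w_*\le P^3$, we have $w_h\le X$ for all $|h|\le L^2$. For $q'\in\{q,1\}$, let $\cR(q')$ be the set of $n$ satisfying the following conditions.
\begin{itemize}
\item[$(C_1)$] $n\equiv u\xi_p\pmod{p^f}$ for all $p\le P$.
\item[$(C_2)$] $u_j\mid n+Ws_j$ for all $j$.
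\item[$(C_3)$] For $|h|\le R$, the part of $N_{j,h}$ composed of primes in $(P,y]$ is $u_{j'}$ if $j$ has a partner $j'$ at $h$, is $q'$ if $(j,h)=(1,H)$, and is $1$ otherwise.
\end{itemize}
For $p\le P$ we have $p^f\mid W$, so $(C_1)$ gives $N_{j,h}\equiv\xi_p+h\pmod{p^f}$. Since $p^f>mX$, for $|h|\le L^2$ the $P$-smooth part of $N_{j,h}$ is $w_h$, and $\upsilon(N_{j,h})=b_h$.

At a prime $p\in(P,y]$, condition $(C_3)$ takes one of three forms.
\begin{itemize}
\item[(a)] Suppose $p\mid u_i$. For $j\ne i$ we have $p\nmid u_jW$ and
\[
u_jN_{j,h}=u_iN_{i,h}+W(\lambda_j(h)-\lambda_i(h)).
\]
For $|h|\le L^2$ the last bracket is less than $p$ in modulus. So $p\nmid N_{j,h}$ unless $j$ is the partner of $i$ at $h$. Given $(C_2)$, condition $(C_3)$ therefore says only that $p\nmid N_{i,h}$ for $|h|\le R$.
\item[(b)] Suppose $p\mid q'$. By \eqref{Lambda}, condition $(C_3)$ says only that $v_p(n+\beta_{1,H})=v_p(q)$.
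\item[(c)] For any other $p$, it excludes at most $D$ classes modulo $p$.
\end{itemize}
Thus $\cR(q')$ is a union of classes modulo $Q\prod_ju_j\prod_{p\le y}p$, of density at least
\[
\frac1{Q\prod_ju_j}\prod_{P<p\le y}\Bigl(1-\frac Dp\Bigr)\ge\exp(-L^{1/10}).
\]
We choose $n$ as in Lemma~\ref{lem:sample}, with $\cR=\cR(q')$, $\beta_0=\beta_{1,H}$ and arbitrary sets $\cP_i$. Let $\Omega$ be the event that $\omega(n+\beta_{j,h})\le L^2$ for all $j$ and all $|h|\le L^2$. By Lemma~\ref{lem:sample}(i), it fails with probability $O(e^{-L})$.

\step{Second step: the terms with $|h|>R$}
Let $R<|h|\le L^2$. We bound the proportion of $\cR(q')$ on which $p^i\mid N_{j,h}$, where $i\ge1$. For $p\le P$ it is at most $p^{v_p(w_h)-i}$. In case (b) it is zero unless $p\mid\Lambda_{j,h}$, and then it is at most $2p^{v_p(\Lambda_{j,h})-i}$, by \eqref{Lambda}. For all other primes it is at most $p^{-i}(1+2D/p)$.

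Put $\psi(d)=\prod_{p\mid d,\,p>P}(1+2D/p)$. The Chinese remainder theorem and Lemma~\ref{lem:sample}(ii), applied to $du_j$, give
\[
\Pb(\Omega\text{ holds and }d\text{ divides }N_{j,h})\ll w_h\Lambda_{j,h}^2\frac{\psi(d)}d\ll(P|h|)^{16}\frac{\psi(d)}d.
\]
Choose $\gamma_0$ with $A^\sigma\le\gamma_0^*$ on $[1,X^+]$ and $\mass{\gamma_0}\le1+\Theta(X^+)$. Then
\begin{gather*}
\E\,1_\Omega\frac{\gamma_0^*(N_{j,h})}{\psi(N_{j,h})}\ll(P|h|)^{16}\mass{\gamma_0},\\
\E\,1_\Omega\psi(N_{j,h})\ll(P|h|)^{16}\prod_{p>P}\Bigl(1+\frac{4D}{p^2}\Bigr)\ll(P|h|)^{16}.
\end{gather*}
We have $\|\kappa_ha(N_{j,h})\|\le\rho^{\sigma|h|/2}\gamma_0^*(N_{j,h})^{1/2}$, and $\log P=o(R)$ as $K\to\infty$. By the Cauchy--Schwarz inequality,
\[
\sum_j\sum_{R<|h|\le L^2}\E\,1_\Omega\|\kappa_ha(N_{j,h})\|\ll\bigl(1+\Theta(X^+)\bigr)\rho^{\sigma R/3}.
\]
The terms with $|h|>L^2$ contribute $O(e^{-L})$. For $|h|\le\sqrt x$ this follows from Lemma~\ref{lem:sample}(i), and for larger $|h|$ from $|a(N_{j,h})|\ll x+|h|$. We now apply Lemma~\ref{lem:basic}(i) to each $N_{j,0}\ge\sqrt x$ and obtain
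\begin{equation}\label{trunc}
\E\Bigl\|\sum_{|h|\le R}\kappa_h\sum_j\epsilon_ja_{b_h}(N_{j,h})\Bigr\|\ll\delta.
\end{equation}

\step{Third step: the large divisors}
Write each divisor of $N$ as $vk$, with $v$ $y$-smooth and $k$ $y$-rough. Split $a_b(N)=a_b^-(N)+a_b^+(N)$ according as $k\le x^{1/P}$ or $k>x^{1/P}$. For $y$-rough $k$ we have $\pi_\beta(k)=1/k$ and $\Pb(x^{1/P}<k\le x)\ll(\log P)/L$. Let $|h|\le R$, and let $v$ divide the $y$-smooth part of $N_{j,h}$. Then Lemma~\ref{lem:sample}(ii) gives
\begin{equation}\label{top}
\E\,1_\Omega\sum_{\substack{k\mid N_{j,h},\ k>x^{1/P}\\ k\ y\text{-rough}}}c(vk)\ll\nu(v)\log P.
\end{equation}

Let $j$ and $j'$ be partners at $h$. Then $N_{j,h}$ and $N_{j',h}$ have the same $y$-rough part, and their $y$-smooth parts are $w_hu_{j'}$ and $w_hu_j$. So the divisors with $v\mid w_h$ cancel in $a_{b_h}^+(N_{j,h})-a_{b_h}^+(N_{j',h})$. The sum of $\nu(v)$ over the remaining $v$ is at most $w_h(\gamma^*(u_j)+\gamma^*(u_{j'}))$.

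For $K<|h|\le R$ with $h\ne H$, we use \eqref{top} together with $\nu^*(w_h)\ll w_h$. By \eqref{wh} and Lemma~\ref{lem:slopes}, we conclude that
\begin{equation}\label{topsum}
\E\Bigl\|\sum_{|h|\le R,\ h\ne H}\kappa_h\sum_j\epsilon_ja_{b_h}^+(N_{j,h})\Bigr\|\ll\delta.
\end{equation}

\step{Fourth step: the coupling}
Let $n$ correspond to $q'=q$ and $n'$ to $q'=1$, with the same scale and the same sets $\cP_i$. We mark the quantities attached to $n'$ by a prime. By Lemma~\ref{lem:sample}(iii), we can couple $n$, $n'$ and $(G_\beta)$ so that the following holds with probability $1-O(D/P)$: for all $j$ and $|h|\le R$, the parts of $N_{j,h}$ and $N'_{j,h}$ composed of primes in $(y,x^{1/P}]$ both equal $G_{\beta_{j,h}}$. On this event,
\[
a_{b_h}^-(N_{j,h})=a_{b_h}^-(N'_{j,h})\qquad(|h|\le R,\ (j,h)\ne(1,H)).
\]

Let $k_j$ and $k_j'$ be the $y$-rough parts of $N_{j,H}$ and $N'_{j,H}$. Subtracting the two instances of \eqref{trunc} and using \eqref{topsum}, we obtain \eqref{P2}. On the same event, $\Delta_j=a_b^+(wk_j)-a_b^+(wk_j')$ for $j\ge2$. So \eqref{P3} follows from \eqref{P2} and \eqref{top}.

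The second bound in \eqref{P4} is Lemma~\ref{lem:sample}(i). For the first, let $j\ge2$ and let $k$ be $y$-rough with $\omega(k)\le L^2$. By Lemma~\ref{lem:sample}(ii), the probabilities that $k\mid k_j$ and that $k\mid k_j'$ differ by $O(L^{-10}/k)$. Such $k$ contribute $O(L^{-9}\nu^*(w))$ to $\E\Delta_j$. The other $k$ contribute $O(2^{-L^2}e^{5L})$, by the second bound.

If each $\cP_i$ consists of all primes in $(y,z_i]$, then $k_1$ and $k_1'$ are localized, by Lemma~\ref{lem:sample}(i) and (ii). This proves everything except \eqref{P1}.

\step{Fifth step: removal of the random factor}
Let $\delta'$ be the right side of \eqref{P1}, and put $g(k)=\kappa_H(a_b(wqk)-a_b(wk))$. On the event of the fourth step, a divisor of $k_1$ or $k_1'$ that does not divide $G_{\beta_0}$ exceeds $x^{1/P}$. So \eqref{P3} and \eqref{top} give, for any choice of the $\cP_i$,
\begin{equation}\label{model}
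\E\|g(G_{\beta_0})\|\ll\delta'.
\end{equation}

Take independent random scales $(\iota,x)$ and $(\iota',x')$, and independent variables $G=G(z_\iota,x^{1/P})$ and $G'=G(z_{\iota'},x'^{1/P})$. When $\cP_i$ consists of all primes in $(y,z_i]$, \eqref{model} says that $\E\|g(G)\|=\E\|g(G')\|\ll\delta'$. Next fix $(\iota',x')$ and omit from the $\cP_i$ the primes in $(z_{\iota'},x'^{1/P}]$. Then \eqref{model} gives $\E\,1_{\iota>\iota'}\|g(GG')\|\ll\delta'$. By symmetry, and since $\Pb(\iota=\iota')=1/I$, we get $\E\|g(GG')\|\ll\delta'$.

Outside an event of probability $O(1/I)$, we have $\iota\ne\iota'$ and, by Markov's inequality, $wqGG'\le X^+$. Then
\[
|g(1)-g(G)-g(G')+g(GG')|\le|\kappa_H|\sum_{v\mid wq}\ \sum_{\substack{k\mid GG'\\ k\nmid G,\ k\nmid G'}}c(vk).
\]
An integer $k$ in the last sum determines the set $\{\iota,\iota'\}$, so it occurs with probability at most $2/(I^2k)$. The expected contribution of the right side is therefore $O(|\kappa_H|\nu^*(wq)L/I^2)=O(\delta')$. Hence $\|g(1)\|\ll\delta'$, which is \eqref{P1}.
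\end{proof}

\subsection{A summable majorant}

\begin{lemma}\label{lem:major}
There is $\gamma\ge0$ with $\mass\gamma<\infty$ such that $A(n)^\sigma\le\gamma^*(n)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By a diagonal argument and Fatou's lemma, it suffices to show that $\Theta$ is bounded. Suppose that it is not. We claim that, along some sequence of values $L\to\infty$,
\begin{equation}\label{slow}
\log\log\Theta(X^+)\le\Theta(X)^{o(1)}.
\end{equation}
Otherwise there is $\varepsilon\in(0,1)$ with $\log\log\Theta(X^+)\ge\Theta(X)^\varepsilon$ for all large $X$. Recall that $X^+=\exp\exp((\log X)^{100})$. Starting from a large $X_0$, put
\[
X_{i+1}=X_i^+,\qquad l_i=200\log\log X_i,\qquad\phi_i=\Theta(X_i)^\varepsilon/2.
\]
Then $l_{i+1}\le\exp l_i$ and $\phi_{i+1}\ge\exp\exp\phi_i$. This contradicts $\phi_i\ll l_i$ and proves the claim.

Let $L\to\infty$ along such a sequence, and put $\theta=\Theta(X)$. For integers $K\ge\log\theta$, put
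\[
R_K=\max\{K^3,\log^2\Theta(X^+)\},\qquad P_K=(e^{K^2}R_K)^3.
\]
By \eqref{slow}, $\log P_K=e^{o(K)}$. We now bound $A(n)^\sigma$ for each $n\le X$.

If $A(n)<\theta$, then $A(n)^\sigma\le\sqrt\theta$. If $A(n)\ge(\log\log X)^2$, then $A(n)^\sigma\le c^*(n)/\log\log X$. In the remaining range, put $K=\lceil\log A(n)\rceil$ and write $n=wq$, with $w$ $P_K$-smooth and $q$ $P_K$-rough. If $A(w)\ge A(n)/2$, then $A(n)^\sigma\ll e^{-K/2}\tau(w)$.

Otherwise, for some $b$, the number $\Delta=a_b(n)-a_b(w)$ satisfies $|\Delta|\asymp A(n)$. Choose $H$ by Lemma~\ref{lem:basic}(ii), so that $|H|\ll K$. Since $e^{K/2}\ll\log L$ and $\Theta(X^+)\ll L$, we have $P_K=L^{o(1)}$. Thus Proposition~\ref{prop} applies with $R=R_K$, and $\delta=o(1)$. By \eqref{P1},
\[
1\ll e^{o(K)}A(n)^{-2\sigma}\nu^*(n),
\]
and so $A(n)^\sigma\le\nu^*(n)$.

Combining the four cases, we see that $A^\sigma\le\gamma^*$ on $[1,X]$, where
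\[
\gamma(v)=\sqrt\theta\,1_{v=1}+\frac{c(v)1_{v\le X}}{\log\log X}+C\sum_{K\ge\log\theta}e^{-K/2}1_{v\text{ is }P_K\text{-smooth}}+\nu(v)
\]
and $C$ is a constant. The sum of $1/v$ over the $P_K$-smooth $v$ is $O(\log P_K)$. Hence $\theta\le\mass\gamma\le\sqrt\theta+O(1)$, which is impossible for large $\theta$.
\end{proof}

\subsection{Invariance under rough factors}

\begin{lemma}\label{lem:local}
Fix $n\ge1$ and $b\in\cU$. If $k$ is localized, then $\Pb(a_b(nk)\ne a_b(n))\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Fix $s$ and take $s$ independent copies $(\iota_r,k_r)$ of $(\iota,k)$. With probability $1-o(1)$, the $\iota_r$ are distinct and all $\omega(k_r)\le L^2$. Suppose that the prime factors of $d$ occupy exactly $g$ of the intervals $(z_i,z_{i+1}]$. Then the probability that this event holds and $d\mid k_1\cdots k_s$ is $O_s(I^{-g}/d)$.

On this event, the expected sum of $c(vd)$ over $v\mid n$ and $d\mid k_1\cdots k_s$ with $g\ge2$ is therefore $O_s(nL/I^2)=o(1)$, by \eqref{H}. Likewise, with $\gamma$ from Lemma~\ref{lem:major}, the expected value of $\gamma^*(nk_1\cdots k_s)-\gamma^*(n)$ on this event is $O_s(n/I)=o(1)$. So, with probability $1-o(1)$, every $E\subset\{1,\dots,s\}$ satisfies
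\[
\Bigl|\sum_{r\in E}\bigl(a_b(nk_r)-a_b(n)\bigr)\Bigr|=\Bigl|a_b\Bigl(n\prod_{r\in E}k_r\Bigr)-a_b(n)\Bigr|\le2(\gamma^*(n)+1)^{1/\sigma}.
\]
Sorting each real coordinate by sign, we deduce that $\sum_r|a_b(nk_r)-a_b(n)|\le C(n)$, where $C(n)$ does not depend on $s$. Each nonzero term is at least $1$. Hence the probability in the lemma is at most $C(n)/s+o(1)$, and $s$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:const}
For every $w\ge1$ there is $P_w$ such that $a_b(wq)=a_b(w)$ for all $b\in\cU$ and all $P_w$-rough $q$.
\end{lemma}

\begin{proof}
Fix $w$ and $b$. We apply Proposition~\ref{prop} twice, each time letting $L\to\infty$ with the other parameters fixed. Since $\Theta$ is bounded and $R\ge K^3$,
\begin{equation}\label{delta}
\limsup_{L\to\infty}\delta\ll_wJ^2\rho^{K/2}\log P.
\end{equation}

\step{First step}
We show that there is $C_w$ with the following property: if $\Delta=a_b(wq)-a_b(w)$ satisfies $|\Delta|>C_w$, then $q$ has a prime factor at most $(\log|\Delta|)^7$.

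Suppose that $|\Delta|$ is large and that $q$ has no such factor. Choose $H$ by Lemma~\ref{lem:basic}(ii), and put
\[
K=\bigl\lceil\sqrt{\log\log|\Delta|}\,\bigr\rceil,\qquad R=\max\{K^3,|H|\}.
\]
Then $w\le P\le(\log|\Delta|)^7$ and $\log P\ll K^2$. By Lemma~\ref{lem:local}, $\Delta_1=\Delta$ with probability tending to $1$. So \eqref{P3} and \eqref{delta} give
\[
\rho_0/2\le\|\kappa_H\Delta\|\ll_we^{o(K)}\bigl(\rho^{K/2}+|\Delta|^{-2\sigma}\bigr).
\]
This is false when $|\Delta|$ is large in terms of $w$.

\step{Second step}
Let $K$ be large in terms of $w$, and put $R=K^3$. Let $H$ be the least positive integer with $|\kappa_H|\le\rho^{K/4}$, so that $H\le K$ and $|\kappa_H|\asymp\rho^{K/4}$. We show that the corresponding $P$ has the required property.

Otherwise, take the least $P$-rough $q$ with $\Delta=a_b(wq)-a_b(w)\ne0$. By minimality and M\"obius inversion, $\Delta=\sum_{v\mid w}c_b(vq)$. So $\Delta$ lies in a finite set depending only on $w$. Hence $|\Delta|\ll_w1$ and
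\begin{equation}\label{lower}
|\kappa_H\Delta|\gg_w\rho^{K/4}.
\end{equation}

Put $\Xi=\Delta+\sum_{j\ge2}\epsilon_j\Delta_j$. Let $\Omega_1$ be the event that $\tau(wk_j)$ and $\tau(wk_j')$ are at most $2^{L^2}$ for all $j\ge2$. The $k_j$ and $k_j'$ are $y$-rough, and $y$ exceeds any fixed power of $L$. So on $\Omega_1$ the first step gives $|\Delta_j|\le2C_w$ for $j\ge2$. Since $J=e^{o(K)}$, it follows that $|\kappa_H\Xi|\le1/2$, and thus $|\kappa_H\Xi|=\|\kappa_H\Xi\|$ on $\Omega_1$.

By \eqref{P4} and the Cauchy--Schwarz inequality, $\E\,1_{\Omega_1}\Xi\to\Delta$. Using Lemma~\ref{lem:local}, \eqref{P2} and \eqref{delta}, we obtain
\[
|\kappa_H\Delta|\le\limsup_{L\to\infty}\E\|\kappa_H\Xi\|\ll_we^{o(K)}\rho^{K/2}.
\]
This contradicts \eqref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

We first extend Lemma~\ref{lem:basic}(i) from integers to patterns of divisors.

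\begin{prop}\label{prop:2}
If the numbers $w_h$ attached to a family $\xi$ grow at most polynomially in $|h|$, then
\[
\sum_{h\in\Z}\kappa_ha_{b_h}(w_h)\in\cO.
\]
\end{prop}

\begin{proof}
Fix $R$. Let $Y$ be an integer that is large in terms of $R$ and $\xi$, and put $M=\prod_{p\le Y}p^Y$. For large $x$, choose $n\in(x,2x]$ uniformly subject to $n\equiv\xi_p\pmod{p^Y}$ for all $p\le Y$.

For $|h|\le R$, the integer $n+h$ is $w_h$ times a $Y$-rough number, and $\upsilon(n+h)=b_h$. So $a(n+h)=a_{b_h}(w_h)$ by Lemma~\ref{lem:const}.

For $|h|\le x/2$, the relation $d\mid n+h$ forces $(d,M)\mid w_h$, so its probability is at most $w_h/d+O(M/x)$. The function $\gamma$ of Lemma~\ref{lem:major} satisfies $\sum_{d\le3x}\gamma(d)=o(x)$. Hence, for large $x$,
\[
\E\|\kappa_ha(n+h)\|\le\rho^{\sigma|h|}\,\E\gamma^*(n+h)\ll\rho^{\sigma|h|}w_h.
\]
The terms with $|h|>x/2$ contribute $o(1)$ as $x\to\infty$. By Lemma~\ref{lem:basic}(i),
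\[
\Bigl\|\sum_{|h|\le R}\kappa_ha_{b_h}(w_h)\Bigr\|\ll\sum_{|h|>R}\rho^{\sigma|h|}w_h.
\]
It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $H\ge1$ so large that $|\kappa_Hc_b(d)|\le1/2$ for all $b$ and $d$. As the $c_b(d)$ lie in a finite set,
\begin{equation}\label{gap}
\|\kappa_Hc_b(d)\|\gg1\qquad\text{whenever }c_b(d)\ne0.
\end{equation}
Let $b\in\cU$, let $d$ be large, and let $Y=p^i$ be the largest prime power dividing $d$. If $p\nmid2m$, put $\zeta=1/2$. If $p\mid2m$, put $\zeta=b'/(2m+1)$, where $b'\in[1,2m]$ is odd and represents $b$. In both cases $\zeta$ is a $p$-adic unit and not an integer.

For $w\mid d/Y$, take $\xi$ from Lemma~\ref{lem:pattern}. Form two new families by replacing $\xi_p$ with $Y\zeta-H$ and with $Y\zeta/p-H$. They have $w_H=wY$ and $w_H=wY/p$ respectively. Both have $b_H=b$ and
\[
w_h\ll(Y+|h|)(1+|h|)^{14}\qquad(h\ne H).
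\]

We claim that the two families have the same $w_h$ and $b_h$ when $r=h-H$ satisfies $0<|r|<Y/(3m^2)$. If $p\mid2m$, this holds because $v_p(r)+v_p(m)<i-1$. If $p\nmid2m$, it is clear when $v_p(r)<i-1$. In the remaining case $r=p^{i-1}r'$ with $0<|r'|<p/3$, and $p$ divides neither $p+2r'$ nor $1+2r'$. This proves the claim.

Applying Proposition~\ref{prop:2} to both families and subtracting, we get
\[
\bigl\|\kappa_H\bigl(a_b(wY)-a_b(wY/p)\bigr)\bigr\|\ll\rho^{Y/(4m^2)},
\]
uniformly in $w$. By M\"obius inversion,
\[
c_b(d)=\sum_{w\mid d/Y}\mu\Bigl(\frac d{wY}\Bigr)\bigl(a_b(wY)-a_b(wY/p)\bigr).
\]
Therefore $\|\kappa_Hc_b(d)\|\ll2^{\omega(d)}\rho^{Y/(4m^2)}$. As $d\to\infty$ we have $Y\to\infty$, and $\omega(d)=o(Y)$ because every prime factor of $d$ is at most $Y$. So the bound tends to $0$, and \eqref{gap} shows that $c_b(d)=0$ for all large $d$.
\end{proof}

\end{document}
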